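\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\MB}{\mathsf{MBRev}}
\newcommand{\Mye}{\mathsf{Mye}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Selling to Many No-Regret Buyers Who Never Overbid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly auctions an item to $n$ buyers with independent, not necessarily identical, values. Each buyer runs a mean-based learning algorithm, such as multiplicative weights, and never bids above his value. Braverman, Mao, Schneider and Weinberg found the optimal revenue for one buyer and asked about several. Later work showed that their linear program, their auction format, and even convexity fail to extend. We solve the problem to any desired accuracy, for values with bounded densities.
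\begin{itemize}
\item The game has a value, which does not depend on the buyers' algorithms. No adaptive seller beats it against any mean-based buyers, and one non-adaptive strategy comes within $\eps$ of it against all of them.
\item For histogram distributions with $m$ bins, the value and an $\eps$-optimal strategy can be computed in time $g(m,\eps)\cdot\mathrm{poly}(\text{input size})$, for a computable function $g$. The number of bids offered to a buyer does not depend on $n$.
\item A linear program of polynomial size determines the value within a factor of $2$, and pay-your-bid auctions with declining reserves achieve this factor. The gain over Myerson's auction is thus $O(\log\log H)$ for every $n$, when values span a factor of $H$.
\end{itemize}
\end{abstract}

\section{Introduction}

Picture a search engine that auctions one keyword millions of times to the same advertisers, each of whom has handed the bidding to a learning algorithm. The textbook algorithms are \emph{mean-based}: they almost always submit a bid whose total payoff so far is close to the best. Braverman, Mao, Schneider and Weinberg~\cite{BMSW} showed that a seller can exploit this. If the algorithm is willing to bid above its value, she can collect the entire surplus, and the same holds with many buyers~\cite{CWWZ}.

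There is an obvious defense: tell the algorithm never to overbid. Against one such \emph{conservative} buyer the seller still beats Myerson's auction, and \cite{BMSW} determines by how much. The optimal revenue is the value of a linear program, attained by a pay-your-bid auction with a declining reserve. That paper closes by asking for an extension to competing buyers. \textbf{How much can a seller earn from several conservative mean-based buyers, and how should she do it?}

Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ} showed that the single-buyer approach breaks down. Its natural linear programs contain points that no auction implements, uniform auctions with declining reserves are suboptimal, and the implementable set is not convex. To our knowledge, no finite procedure was known to approximate the optimum to arbitrary accuracy, even for two buyers.

The difficulty is that no revelation principle is available. A buyer with a fixed value moves from bid to bid, and the seller profits from these moves. She may offer arbitrarily many bids and change the auction arbitrarily often. Meanwhile the reward of every bid depends on what the other buyers have learned. Our main technical result is that all this freedom can be compressed into a finite list of single-buyer designs, which depends only on the accuracy required. We obtain the following.
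\begin{enumerate}
\item The optimal revenue is $\MB\cdot T\pm o(T)$, where $\MB$ is the value of a continuous-time problem in which the buyers interact only through Border's inequalities (Theorem~\ref{thm:value}).
\item There is an approximation scheme for $\MB$ and for the seller's strategy, polynomial in the number of buyers (Theorem~\ref{thm:main}, via Theorem~\ref{thm:compress}).
\item Declining reserves earn half of the optimum (Theorem~\ref{thm:lp}), and the $O(\log\log H)$ bound of \cite{BMSW} holds for any number of buyers (Corollary~\ref{cor:gap}).
\end{enumerate}

The results have two limits. The function $g$ in the running time comes from a compactness argument: we prove that it is computable, but give no useful bound on it. We also require densities, so atoms at positive values are not covered.

Section~\ref{sec:model} gives the model. Section~\ref{sec:example} works through an example and states the results, and Section~\ref{sec:conclusion} lists open problems. The proofs are in the appendices.

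\subsection{Related Work}

The closest works are \cite{BMSW,CWWZ}. Deng, Schneider and Sivan gave prior-free versions of the single-buyer results~\cite{DSSa}. They also recast play against one mean-based learner as a continuous-time control problem~\cite{DSSb}, a viewpoint that we adopt. In general games, near-optimal play against such a learner is NP-hard~\cite{ADR,SV}. A complementary line designs bidding algorithms that hold the seller to Myerson's revenue~\cite{KSS,Zhao,CLWZ}.

Feng et al.~\cite{FGLMS} and Aggarwal et al.~\cite{AGPV} use exploration or randomization to make mean-based bidders predictable. Our warm-up phase plays a similar role.

We use Border's theorem~\cite{Border}, Myerson's ironing~\cite{Myerson}, the equivalence of interim and ex post monotonicity~\cite{MV,GGKMS}, and the algorithmic treatment of reduced forms in~\cite{CDW}. The factor of $2$ follows the ex ante relaxation method~\cite{CHMS,Alaei,Yan}.

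\section{Model and Preliminaries}\label{sec:model}

There are $n$ buyers and $T$ rounds. In each round buyer $i$ draws an independent value from $\D_i$, a distribution on $[0,1]$ with a possible atom at $0$ and a bounded density $f_i$ on $(0,1]$. Write $C=\sum_i\|f_i\|_\infty$. We call $\D_i$ a \emph{histogram with $m$ bins} if $f_i$ is constant and rational on each interval $(\frac{r-1}m,\frac rm]$.

The seller offers buyer $i$ bids, or \emph{arms}, $0=b_{i,0}<b_{i,1}<\dots\le1$. Their number is arbitrary but independent of $T$. In round $t$ she chooses allocation probabilities $a_{i,t}(\vec k)$ and payments $p_{i,t}(\vec k)$ as functions of the profile $\vec k$ of arms. We require that $\sum_i a_{i,t}\le1$, that $0\le p_{i,t}\le b_{i,k_i}a_{i,t}$, that arm $0$ never wins, and that $a_{i,t}$ and $p_{i,t}$ are nondecreasing in $k_i$. An \emph{adaptive} seller may base her choice on the entire past, including the buyers' internal states. The buyers then see their own values and choose arms using independent randomness.

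Throughout, $\ip v{(y,p)}=vy-p$. Vectors are compared coordinatewise, and $|\cdot|$ is the $\ell_1$ norm.

\subsection{Mean-based buyers}

Let $\widehat Q_{i,k}(t)=\frac1T\sum_{s<t}(a_{i,s},p_{i,s})(k,\vec k_{-i,s})$. This records what arm $k$ would have won and paid before round $t$.

\begin{definition}
Buyer $i$ is \emph{conservative} if he never bids above his current value $v$. He is also \emph{mean-based} if, for some $\gamma=o(1)$ and however the others play, in each round $t$ he chooses with probability at least $1-\gamma$ an arm $k$ with
\[
\ip v{\widehat Q_{i,k}(t)}\ge\max_{k':\,b_{i,k'}\le v}\ip v{\widehat Q_{i,k'}(t)}-\gamma .
\]
\end{definition}

The definition in \cite{BMSW} implies this one by a union bound over arms. We assume nothing else about the buyers.

\subsection{Schedules and plans}

\begin{definition}[Schedule]
A \emph{schedule} consists of labels $0=b_0<b_1\le\dots\le b_K\le1$ and measurable \emph{flows} $V_k=(y_k,p_k):[0,1]\to[0,1]^2$ such that $0=V_0\le V_1\le\dots\le V_K$ and $p_k\le b_ky_k$.

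Let $Q_k(t)=\int_0^tV_k$ and $U(v,t)=\max_{k:\,b_k\le v}\ip v{Q_k(t)}$, and let $k(v,t)$ be the highest maximizer. The \emph{outcome} of the schedule is
\[
\Gamma(v,t)=(x(v,t),p(v,t))=V_{k(v,t)}(t).
\]
\end{definition}

Since higher arms have higher allocations, $k(v,t)$ and $\Gamma(v,t)$ are nondecreasing in $v$. A maximum of finitely many Lipschitz functions has, almost everywhere, the derivative of any maximizer. Hence
\begin{equation}\label{eq:env}
U(v,t)=\int_0^t\ip v{\Gamma(v,s)}\,ds .
\end{equation}
We write $\|\Gamma\|=\int_0^1\!\int_0^1|\Gamma|\,dv\,dt$, and $\Gamma^{[L]}$ for $\Gamma$ averaged over each of $L$ equal intervals of time. A \emph{step schedule} has rational labels, and flows that are constant and rational on each of finitely many rational intervals, called phases.

A \emph{plan} gives one schedule to each buyer. Its revenue is $\Rev=\sum_i\int_0^1\E\,p_i(v_i,t)\,dt$. The \emph{overload} of interim allocations $x=(x_1,\dots,x_n)$ is their largest violation of Border's inequalities:
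\[
\ov(x)=\sup_{S_1,\dots,S_n}\Big[\sum_i\E\big[x_i(v_i)\mathbf 1_{v_i\in S_i}\big]-1+\prod_i\big(1-\D_i(S_i)\big)\Big]\ \ge 0 .
\]
Overload is convex, and changes by at most $\sum_i\E|x_i-x_i'|$ when $x$ is replaced by $x'$. The \emph{average overload} of a plan is $\int_0^1\ov(x(\cdot,t))\,dt$. The plan is \emph{feasible} if this is zero.

\begin{definition}
The \emph{mean-based revenue} $\MB$ is the supremum of $\Rev$ over feasible plans, with any numbers of arms.
\end{definition}

Clearly $\MB\le1$. We write $\Mye$ for the revenue of Myerson's optimal auction.

\subsection{A final note on the model}

As in the multi-bidder model of \cite{BMSW}, the seller may treat buyers differently. The auctions in \cite{CWWZ} are anonymous. Both papers use finitely many values, and a histogram spreads each of these over a short interval.

\section{An Illustrative Example}\label{sec:example}

Take two buyers with uniform values on $[0,1]$, so that $\Mye=5/12$. The calculation below uses a continuum of bids and is only an illustration.

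The highest bid always wins, and there is no reserve. For one unit of time the seller charges the second price. The buyers bid their values, and bid $b$ accumulates allocation $b$ and payment $b^2/2$. She then switches to the first price. If bid $b$ has accumulated allocation $\alpha b$ and payment $\psi b^2/2$, value $v$ bids $v\alpha/\psi$. So $b$ now wins with probability $b\psi/\alpha$, while bids above $\alpha/\psi$ are abandoned. This gives $\alpha'=\psi/\alpha$ and $\psi'=2\alpha'$, and hence $\psi=2\alpha-1$.

The seller stops when $\alpha=5/2$, after total time $(7+\ln4)/4\approx2.097$. Value $v$ has then received utility $v^2\alpha^2/(2\psi)=25v^2/32$, so the two buyers keep $25/48$ in expectation. Welfare is $2/3$ per unit of time, and so revenue per unit of time is
\[
\frac23-\frac{25/48}{2.097}\approx0.418>\frac5{12}.
\]
Each format alone earns $1/3$ in equilibrium. Run in this order, they beat Myerson's auction while allocating efficiently. The seller must therefore decide who wins, and also when each bid is charged less than its face value.

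\subsection{The Value of the Game}

A \emph{priority rule} gives each nonzero bid of each buyer a score, nondecreasing in the bid. It awards the item to the highest positive score, breaking ties by the buyers' indices.

\begin{theorem}\label{thm:value}
Let the buyers be conservative and mean-based.
\begin{enumerate}
\item[(a)] Every seller, adaptive or not, earns expected revenue at most $\MB\cdot T+o(T)$.
\item[(b)] For every $\eps>0$, one non-adaptive strategy earns at least $(\MB-\eps)T-o(T)$, whichever algorithms the buyers use. It allocates by a random priority rule in each round.
\end{enumerate}
\end{theorem}

Mean-based algorithms are free to break near-ties as they like, and in general games this freedom matters. Here monotonicity removes it. Two arms either have had almost the same flows so far, or are nearly tied for only a short interval of values. The proof is in Appendix~\ref{app:value}.

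\subsection{Computing a Near-Optimal Strategy}

\begin{theorem}\label{thm:main}
There are a computable function $g$ and an algorithm with the following guarantee. Given $\eps>0$ and any number of histograms with $m$ bins, of total description length $I$, it runs in time $g(m,\eps)\cdot\mathrm{poly}(I)$ and outputs $\MB$ within $\eps$, together with a strategy as in Theorem~\ref{thm:value}(b).

The strategy offers each buyer at most $g(m,\eps)$ bids, and the auction of any round can be computed in time $g(m,\eps)\cdot\mathrm{poly}(I,\log T)$. For histograms with arbitrarily many bins, the same holds with $\lceil C\rceil$ in place of $m$.
\end{theorem}

The theorem rests on a statement that involves no distributions and only one buyer.

\begin{theorem}[Compression]\label{thm:compress}
There is an algorithm that, given $\eta>0$, outputs a finite list $\N$ of step schedules and a finitely supported probability distribution $w$ on the positive integers, such that the outcome $\Gamma$ of every schedule satisfies
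\[
\sum_Lw_L\min_{S\in\N}\big\|\Gamma^{[L]}-\Gamma_S\big\|\le\eta .
\]
\end{theorem}

It would be easy to match $\Gamma$ only on average over time. That is not enough, because the supply constraint must hold in every round. We need a schedule whose outcome is close to $\Gamma^{[L]}$ at almost every moment, and we need the same $L$ for all buyers. Since the implementable set is not convex, we cannot just average the original schedule. The proof, in Appendix~\ref{app:compress}, has four steps.
\begin{enumerate}
\item Round the labels. The arms that share a label can be summarized by a convex polygon, which obeys linear constraints however many arms there are.
\item The remaining nonlinearity is the choice of polygon by each value. In a limit of schedules, a value may alternate between polygons infinitely fast. We show that, for all but a few values, the resulting mixture can be assigned to a single polygon.
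\item Turn the moving polygons back into finitely many arms, by following points along them backward in time.
\item Use minimax and compactness to make the construction uniform and effective.
\end{enumerate}
Appendix~\ref{app:alg} then picks a schedule from $\N$ for each buyer, by solving a packing problem whose number of constraints does not depend on $n$.

\subsection{Declining Reserves}

Let $\LP$ be the value of the following program, over nondecreasing $X_i:[0,1]\to[0,1]$ with $X_i(0)=0$:
\begin{align*}
\textbf{maximize}\quad&\sum_i\E\Big[v_iX_i(v_i)-\sup_{v'\le v_i}(v_i-v')X_i(v')\Big]\\
\textbf{subject to}\quad&\sum_i\E\,X_i(v_i)\le1 .
\end{align*}
For $n=1$ this is the program of \cite{BMSW}.

\begin{theorem}\label{thm:lp}
$\LP/2\le\MB\le\LP$. Revenue $\LP/2-\eps$ is attained by a feasible plan in which winners pay their bids and each buyer faces a declining personal reserve. For histograms, this plan can be computed in time $\mathrm{poly}(I,1/\eps)$.
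\end{theorem}

\begin{corollary}\label{cor:gap}
If all positive values lie in $[1/H,1]$, then $\MB\le O(\log\log H)\cdot\Mye$, with a constant independent of $n$.
\end{corollary}

This order is tight already for one buyer~\cite{BMSW}. Both proofs are in Appendix~\ref{app:lp}.

\section{Conclusion and Future Directions}\label{sec:conclusion}

Against many conservative mean-based buyers, the seller's optimal revenue is a function of the value distributions alone. She can approach it without adaptivity, using boundedly many bids and a strategy that she can compute.

The main remaining question is quantitative: is there a scheme polynomial in $m$ or $1/\eps$, or is the problem hard? A second question concerns atoms. A value of positive probability can remain tied between two very different arms, and we do not know whether the optimum is then independent of how the algorithms break ties. Finally, Theorem~\ref{thm:compress} does not involve the supply constraint, so it may also be useful for position auctions.

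\appendix

\section{The value of the game}\label{app:value}

\subsection{Stability and slowing down}

Call arm $k$ \emph{$\zeta$-optimal} at $(v,t)$ if $b_k\le v$ and $\ip v{Q_k(t)}\ge U(v,t)-\zeta$.

\begin{lemma}\label{lem:stable}
For a schedule with $K$ nonzero arms and $0<\zeta\le1/4$,
\[
\int_0^1\!\!\int_0^1\max_{k\ \zeta\text{-optimal}}|V_k(t)-\Gamma(v,t)|\,dv\,dt\le17K^2\sqrt\zeta .
\]
Consequently, changing each label by at most $\zeta$, and each flow by at most $\zeta$ in $L^1$, changes the outcome by $O(K^2\sqrt\zeta)$.
\end{lemma}

\begin{proof}
Fix $k<k'$ and let $\Delta=(\Delta_Y,\Delta_P)=Q_{k'}-Q_k$. Then $|\Delta|$ is nondecreasing, is at most $2$, and has derivative $|V_{k'}-V_k|$. So the times with $|\Delta|\le\sqrt\zeta$ contribute at most $\sqrt\zeta$ for this pair.

At any other time, suppose both arms are $\zeta$-optimal for some $v$. Then $|v\Delta_Y-\Delta_P|\le\zeta$, which gives $\Delta_Y\ge(\sqrt\zeta-\zeta)/2\ge\sqrt\zeta/4$. All such $v$ therefore lie in an interval of length $8\sqrt\zeta$, and these times contribute at most $16\sqrt\zeta$. Sum over the at most $K^2$ pairs.

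For the last claim, outside a set of values of measure $K\zeta$ the two schedules allow the same arms, and the choice in one is $2\zeta$-optimal in the other.
\end{proof}

In particular, every schedule can be approximated by step schedules with the same number of arms. Raise the labels to nearby rationals, average the flows over short phases, and move them to nearby rational points of the polytope of valid flows.

\begin{lemma}\label{lem:slow}
\leavevmode
\begin{enumerate}
\item[(a)] If $0\le x_i\le1$ and $\ov(x)\le\theta$, then $\ov\big(x/(1+\sqrt\theta+\theta)\big)=0$.
\item[(b)] Given a plan, let $\rho(t)\ge1$ be bounded and satisfy $\ov(x(\cdot,t)/\rho(t))=0$. Then the plan can be slowed down to a feasible plan with revenue $\Rev/\int_0^1\rho$.
\item[(c)] A plan with average overload $\eta$ has $\Rev\le(1+\sqrt\eta+\eta)\,\MB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix sets $S_i$. Let $A=\sum_i\E[x_i\mathbf 1_{S_i}]$, $q=\sum_i\D_i(S_i)$ and $P=1-\prod_i(1-\D_i(S_i))$. Then $A\le\min(q,P+\theta)$ and
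\begin{equation}\label{eq:q}
P\ge1-e^{-q}\ge q/(1+q).
\end{equation}
If $q\le\sqrt\theta$, then $A\le q\le(1+\sqrt\theta)P$. Otherwise $P\ge\sqrt\theta/(1+\sqrt\theta)$, so $\theta\le(\sqrt\theta+\theta)P$ and $A\le(1+\sqrt\theta+\theta)P$.

(b) Let $\bar\rho=\int_0^1\rho$. Use flows $V_{i,k}(t)/\rho(t)$ at time $\bar\rho^{-1}\int_0^t\rho$. This divides every $Q_{i,k}$ by $\bar\rho$, so no choice changes.

(c) Combine (a), (b) and Jensen's inequality.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:value}(a)]
Let $\mathcal F_t$ contain everything that happened before round $t$, and the auction of round $t$. Given $\mathcal F_t$, the buyers' value--bid pairs are independent of one another, and $v_i\sim\D_i$. On $[\frac{t-1}T,\frac tT)$ define
\[
V_{i,k}=\E\big[(a_{i,t},p_{i,t})(k,\vec k_{-i,t})\mid\mathcal F_t\big].
\]
These flows form a random plan. By Azuma's inequality, with probability $1-o(1)$ every $\widehat Q_{i,k}(t)$ is within $T^{-1/3}$ of $Q_{i,k}(t/T)$. So in each round, with probability $1-o(1)$, every bid is $(\gamma+O(T^{-1/3}))$-optimal in the plan.

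Apply Lemma~\ref{lem:stable} to each realization of the plan. Since the densities are bounded, the flows of the arms actually chosen differ from the plan's outcomes by $o(1)$, in expectation and on average over rounds. Hence the seller earns at most $T\cdot\E\,\Rev+o(T)$.

Given $\mathcal F_t$, the actual interim allocations have zero overload, since the item can go to a buyer with $v_i\in S_i$ only if there is one. So the plan's expected average overload is $o(1)$. Lemma~\ref{lem:slow}(c) and Jensen's inequality give $\E\,\Rev\le\MB+o(1)$.
\end{proof}

\subsection{Implementing a plan}

The allocation part of the next lemma is a known equivalence~\cite{MV,GGKMS}. We include the short proof.

\begin{lemma}\label{lem:expost}
Let buyer $i$ choose arm $k$ with probability $\pi_{i,k}>0$, independently of the others. Let the vectors $(y_{i,k},p_{i,k})$ satisfy the constraints on flows, and let $y$ have zero overload under $\pi$. Then some valid auction has these interim allocations and payments, and allocates by a random priority rule. For rational data it can be computed in polynomial time.
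\end{lemma}

\begin{proof}
By Border's theorem~\cite{Border}, the vectors $y\ge0$ with zero overload are exactly the interim rules of ex post allocation rules. Let $\mathcal P$ be the polytope of those that are nondecreasing in $k$ and vanish at $k=0$.

Given weights $\varphi_{i,k}$ for $k\ge1$, let $\bar\varphi_i$ be the ironing of $\varphi_i$, that is, its $\pi_i$-weighted least-squares projection onto nondecreasing sequences. Put $\bar\varphi_{i,0}=0$. For $y\in\mathcal P$,
\[
\sum\pi_{i,k}\varphi_{i,k}y_{i,k}\le\sum\pi_{i,k}\bar\varphi_{i,k}y_{i,k}\le\E\max\big(0,\max_i\bar\varphi_{i,k_i}\big).
\]
The first inequality is tight when $y_i$ is constant wherever $\bar\varphi_i$ is. So the priority rule with scores $\bar\varphi$ makes both tight. Thus every vertex of $\mathcal P$ comes from a priority rule, and we can optimize over $\mathcal P$ in polynomial time. The ellipsoid method then writes $y$ as a mixture of priority rules in polynomial time~\cite{GLS,CDW}.

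Let $a_i$ be the resulting allocation rule. Define payments by $p_i(0,\cdot)=0$ and
\[
p_i(k,\cdot)=(1-\alpha_k)\,p_i(k-1,\cdot)+\alpha_k\,b_{i,k}\,a_i(k,\cdot).
\]
Since $p_{i,k-1}\le p_{i,k}\le b_{i,k}y_{i,k}$, some $\alpha_k\in[0,1]$ gives mean $p_{i,k}$. By induction, $p_i(k-1,\cdot)\le p_i(k,\cdot)\le b_{i,k}a_i(k,\cdot)$.
\end{proof}

The next lemma, with $\eta=0$, proves Theorem~\ref{thm:value}(b).

\begin{lemma}\label{lem:implement}
For any plan with average overload $\eta\le1$ and any $\eps>0$, some non-adaptive strategy earns at least
\[
\Big(\frac{\Rev}{1+\sqrt\eta+\eta}-\eps\Big)T-o(T)
\]
against all conservative mean-based buyers. It uses no more arms than the plan, and allocates by random priority rules. For step schedules and histograms, each round's auction can be computed in time polynomial in the size of the plan, $I$, $1/\eps$ and $\log T$.
\end{lemma}

\begin{proof}
\emph{Preparing the plan.} Let $K$ be the largest number of arms. Delete arms labelled $1$, which are used with probability zero. Pass to step schedules with distinct labels. On a short initial \emph{warm-up} $[0,\zeta]$, replace the flow of each arm $k$ by $(k/(nK),0)$. By Lemma~\ref{lem:stable}, the effect on revenue and average overload is as small as we like, and a $\zeta$ inverse polynomial in $K$, $C$ and $1/\eps$ suffices. The warm-up has zero overload.

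After the warm-up, the cumulative allocations of any two arms differ by at least $\lambda=\zeta/(nK)$. Therefore, for each buyer and time,
\begin{equation}\label{eq:ties}
\text{the values for which two arms are within $\xi$ of a tie have measure }O(K^2\xi/\lambda).
\end{equation}
So within each phase the overload is $O(CK^2/\lambda)$-Lipschitz in time. We bound it closely from above by a step function on a fine grid, and slow the plan down by Lemma~\ref{lem:slow}. For histograms the grid has polynomial size, and Lemma~\ref{lem:dual} below evaluates the overload on it.

We now have a feasible plan of step schedules, with revenue at least $\Rev/(1+\sqrt\eta+\eta)-\eps$. It still begins with the warm-up, and satisfies \eqref{eq:ties} afterwards with a smaller constant $\lambda$.

\emph{The strategy.} During the warm-up, give the item to buyer $i$ for free with probability $k_i/(nK)$. This is a random priority rule.

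In a later round $t$, call $k_i(v_i,t/T)$ the \emph{planned} arm, and let $\pi_i$ be its distribution. Mix $\pi_i$ with the uniform distribution, with weight $1/T$. This creates overload $O(n/T)$, which we remove by scaling the flows by $1-O(\sqrt{n/T})$, using Lemma~\ref{lem:slow}(a). Run the auction of Lemma~\ref{lem:expost}. Against planned arms, its interim flows are within $o(1)$ of the plan's.

\emph{The buyers follow the plan.} Let $e_t=\max_{i,k}|\widehat Q_{i,k}(t)-Q_{i,k}(t/T)|$. Let $d_t$ be the probability that some buyer departs from his planned arm in a round $t$ after the warm-up. A departure requires either a failure of the mean-based condition, or two arms within $\gamma+2e_t$ of a tie in the plan. The current values are independent of $e_t$, so \eqref{eq:ties} gives
\[
d_t\le n\gamma+B(\gamma+\E e_t)
\]
for a constant $B$ independent of $T$.

Warm-up flows do not depend on the other buyers' bids. In later rounds, the flows against planned arms are independent across rounds and have the right means up to $o(1)$. Hence $\E e_t\le o(1)+\frac2T\sum_{s<t}d_s$, where the sum is over rounds after the warm-up. Gr\"onwall's inequality gives $\E e_t=o(1)$ and $d_t=o(1)$, uniformly in $t$. So the seller earns $T$ times the plan's revenue, up to $o(T)$.
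\end{proof}

\section{Compressing a schedule}\label{app:compress}

Fix an integer $J\ge2$ and let $R=J^2$. We use labels $\beta_j=j/J$ for $1\le j\le J$, and \emph{types} $r$ with values $u_r=r/R$ for $J\le r\le R$. Class $j$ is \emph{allowed} for type $r$ if $\beta_j\le u_r$. All constants in $O(\cdot)$ in this appendix are absolute.

\subsection{From arms to polygons}

\begin{definition}
A \emph{system} consists of measurable functions from $[0,1]$ to $[0,1]^2$ of three kinds: marker flows $W_0=0,W_1,\dots,W_J$, side flows $V_{j,r}$, and received flows $Z_r$. Put
\[
M_j(t)=\int_0^tW_j,\qquad U_{j,r}(t)=\int_0^t\ip{u_r}{V_{j,r}},\qquad U_r(t)=\max_{j\text{ allowed}}U_{j,r}(t),
\]
and let $A_r(t)$ be the set of allowed classes attaining $U_r(t)$. We require the following for almost every $t$.
\begin{enumerate}
\item[(P1)] $W_{j-1}\le V_{j,J}\le\dots\le V_{j,R}\le W_j$, and each of these vectors $(y,p)$ has $p\le\beta_jy$.
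\item[(P2)] There is a polygonal path $\Pi_j(t)$ from $M_{j-1}(t)$ to $M_j(t)$ whose sides have nonnegative lengths and directions $(1,0),(1,u_J),\dots,(1,u_R),(0,1)$, in this order. Its side $r$, with direction $(1,u_r)$, lies on the line $\ip{u_r}\cdot=U_{j,r}(t)$.
\item[(P3)] $Z_J\le\dots\le Z_R$, and $\int_0^t\ip{u_r}{Z_r}=U_r(t)$.
\item[(P4)] For allowed $j$, $Z_r\ge V_{j,r}$ if $\min A_r\ge j$, and $Z_r\le V_{j,r}$ if $\max A_r\le j$.
\end{enumerate}
The system's outcome is $Z_{\lfloor Rv\rfloor}(t)$ for $v\ge1/J$, and $0$ for $v<1/J$.
\end{definition}

The vertices of $\Pi_j$ are intersections of consecutive lines. So (P2) is a finite set of linear inequalities in the $M_j(t)$ and $U_{j,r}(t)$, and by continuity it holds for all $t$. The maximizers of $\ip{u_r}\cdot$ on $\Pi_j$ are exactly the points of side $r$.

\begin{lemma}\label{lem:tosystem}
The outcome of every schedule is within $4/J$ of the outcome of some system.
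\end{lemma}

\begin{proof}
Round the labels up to multiples of $1/J$. Values that are multiples of $1/J$ keep their choices. Outcomes are monotone in $v$, so the outcome changes by at most $2/J$.

Let $k_j$ be the highest arm with label at most $\beta_j$, and let $k_0=0$. Class $j$ consists of arms $k_{j-1},\dots,k_j$. Let $W_j=V_{k_j}$. Let $V_{j,r}(t)$ be the flow of the highest maximizer of $\ip{u_r}{Q_k(t)}$ in class $j$, and let $Z_r=\Gamma(u_r,\cdot)$. As in \eqref{eq:env}, $U_{j,r}$ is the maximum of $\ip{u_r}{Q_k}$ over class $j$.

Now (P1) and (P3) are immediate. Property (P4) holds because $Z_r(t)=V_{j',r}(t)$ for some $j'\in A_r(t)$.

For (P2), each line passes through a point $Q_k$ of the class: $M_{j-1}$ for the horizontal line, the maximizer for line $r$, and $M_j$ for the vertical line. Take such points $Q\le Q'$ on consecutive lines, with directions $d$ and $d'$, and write $Q'-Q=\alpha d+\alpha'd'$. All points of the class lie on or above each non-vertical line, and on or to the left of the vertical one. Applied to $Q$ and $Q'$, this gives $\alpha,\alpha'\ge0$. So the vertex $Q+\alpha d$ lies between $Q$ and $Q'$, and all side lengths are nonnegative.

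By monotonicity, replacing $\Gamma(v,t)$ by $Z_{\lfloor Rv\rfloor}(t)$ costs at most $2/R$.
\end{proof}

\subsection{Removing mixtures}

A system allows $Z_r$ to mix the flows of tied classes. The next lemma removes almost all such mixtures.

\begin{lemma}\label{lem:pure}
In any system we can change the side flows, preserving (P1) and all the functions $U_{j,r}$, and choose measurable $c_r(t)\in A_r(t)$ nondecreasing in $r$, so that for almost every $t$ we have $V_{c_r,r}=Z_r$ for all but at most $J$ types $r$.
\end{lemma}

\begin{proof}
Two Lipschitz functions have equal derivatives at almost every time at which they agree. Fix a time at which (P1)--(P4) hold, and at which this is true of all pairs among $U_r$, $U_{j,r}$ and $\ip{u_r}{M_j}$. Our choices will depend on finitely many comparisons, and so are measurable in time. We use two facts.

\emph{Fact 1.} Two vectors with the same value of $\ip{u_r}\cdot$ differ by a multiple of $(1,u_r)$, and so are comparable. If the larger satisfies $p\le\beta y$ for some $\beta\le u_r$, so does the smaller.

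\emph{Fact 2.} Suppose $r<r'$, $j\in A_r$, $j'\in A_{r'}$ and $j>j'$. Then both classes, and the markers $M_{j'},\dots,M_{j-1}$, are optimal for both types.

To see this, let $Q\in\Pi_j$ be optimal for $r$, and let $Q'\in\Pi_{j'}$ be optimal for $r'$. Both classes are allowed for both types, so $\ip{u_r}{Q-Q'}\ge0\ge\ip{u_{r'}}{Q-Q'}$. Also $Q'\le M_{j'}\le M_{j-1}\le Q$. Since $u_r<u_{r'}$, these force $Q=Q'$.

\emph{Exceptional types.} Call $r$ \emph{exceptional at $h$} if $\min A_r\le h<\max A_r$ but $M_h$ is not optimal for $r$. In that case Fact 2 shows that all lower types have only optimal classes $\le h$, and all higher types have only optimal classes $>h$. So at most one type is exceptional at each $h$, and at most $J$ types are exceptional.

\emph{Choosing classes.} Suppose $r$ is not exceptional. For $\min A_r\le h<\max A_r$ the marker $M_h$ is optimal, so $\ip{u_r}{W_h}=\ip{u_r}{Z_r}$ and $W_h$ is comparable with $Z_r$. In particular $A_r$ is an interval. By (P1) and (P4),
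\[
W_{\min A_r-1}\le Z_r\le V_{\max A_r,\,r}\le W_{\max A_r}.
\]
Let $c_r$ be the least $j\in A_r$ with $Z_r\le W_j$. Then $W_{c_r-1}\le Z_r\le W_{c_r}$. Moreover $Z_r$ satisfies $p\le\beta_{c_r}y$. This follows from Fact 1, by comparison with $W_{c_r}$ if $c_r<\max A_r$, and with $V_{c_r,r}$ otherwise.

These choices are monotone. If $r<r'$ and $c_r>c_{r'}$, then $c_{r'}\in A_r$ by Fact 2, and $Z_r\le Z_{r'}\le W_{c_{r'}}$. This contradicts the minimality of $c_r$.

For $r$ exceptional at $h$, taken in increasing order, put $c_r=\max(c_{r-1},\min A_r)$. The lowest type has only one allowed class, so $c_{r-1}$ is defined. Then $c_r\in A_r$ by Fact 2, and $c_r\le h$, while every higher type has a class above $h$. So the whole sequence is monotone.

The set $I_j$ of non-exceptional types with $c_r=j$ is an interval, since it cannot have members on both sides of an exceptional type.

\emph{New flows.} If $I_j$ is empty, leave class $j$ alone. Otherwise let
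\[
V'_{j,r}=\begin{cases}
Z_r& r\in I_j,\\
W_{j-1}& r\text{ is below }I_j\text{ and }M_{j-1}\text{ lies on side }r\text{ of }\Pi_j,\\
W_j& r\text{ is above }I_j\text{ and }M_j\text{ lies on side }r\text{ of }\Pi_j,\\
V_{j,r}&\text{otherwise.}
\end{cases}
\]
In every case $\ip{u_r}{V'_{j,r}}=\ip{u_r}{V_{j,r}}$, so $U_{j,r}$ is unchanged. Each $V'_{j,r}$ lies between $W_{j-1}$ and $W_j$ and satisfies $p\le\beta_jy$.

It remains to check monotonicity in $r$. The sides containing $M_{j-1}$ form an initial segment, and those containing $M_j$ form a final segment. So the new flows are monotone below, within and above $I_j$.

Let $r$ be below $I_j$ and let $r'\in I_j$. If $V'_{j,r}=W_{j-1}$, then $V'_{j,r}\le Z_{r'}$. Otherwise $M_{j-1}$ is not on side $r$, hence not on side $r'$, and so is not optimal for $r'$. Since $r'$ is not exceptional, $\min A_{r'}=j$. Then (P4) gives $Z_{r'}\ge V_{j,r'}\ge V_{j,r}=V'_{j,r}$. The case of $r$ above $I_j$ is symmetric.
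\end{proof}

\subsection{From polygons back to arms}

Give the horizontal side of $\Pi_j$ the flow $W_{j-1}$, and the vertical side the flow $W_j$. The flows are then nondecreasing along the path. A point that moves with the flow of a side stays on that side's line.

\begin{lemma}\label{lem:trace}
Suppose (P1) and (P2) hold, and the flows are constant on each of finitely many phases. Lengthen every side of $\Pi_j(t)$ by $\lambda>0$ times its direction vector. Then there are finitely many piecewise linear trajectories on this moving path, ordered along it and including its endpoints, such that:
\begin{enumerate}
\item[(a)] their velocities are nondecreasing along the path and satisfy $p\le\beta_jy$;
\item[(b)] at every time, every side contains a trajectory;
\item[(c)] the velocity of a trajectory on side $r$ lies between the flows of the two adjacent sides.
\end{enumerate}
\end{lemma}

\begin{proof}
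Lengthening does not change the velocities of the vertices. Consider a vertex with velocity $\omega$, between sides with directions $d,d'$ and flows $V\le V'$. Since it stays on both lines, $\omega-V$ is parallel to $d$ and $\omega-V'$ is parallel to $d'$. So $\omega$ is comparable with both $V$ and $V'$.

Start at any point of the path at time $1$ and move \emph{backward} in time. Inside a side, use that side's flow as the velocity. At a vertex, use the median of $V$, $\omega$ and $V'$. There are three cases.
\begin{itemize}
\item If $\omega<V$, the point has velocity $V$ and enters the earlier side.
\item If $\omega>V'$, it has velocity $V'$ and enters the later side.
\item If $V\le\omega\le V'$, it stays at the vertex.
\end{itemize}
Within a phase the point passes each vertex at most once. So this defines a piecewise linear trajectory on the path. The endpoints move with their sides' flows, and so are themselves trajectories.

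The rule is deterministic, so trajectories never cross. Velocity is nondecreasing along the path, and (c) holds by construction.

Only the third case uses a velocity that is not a flow of the system. Let $\phi(y,p)=p-\beta_jy$. If $\phi(d)\le0$, then $\phi(\omega)\le\phi(V)\le0$. Otherwise $\phi(d')\ge0$, since $d'$ is steeper, and $\phi(\omega)\le\phi(V')\le0$. This proves (a).

By (a), the $\ell_1$ distance between two trajectories is nondecreasing in forward time. Choose points at time $1$ with consecutive distances less than $\lambda$. These distances are less than $\lambda$ at all times, while every side has length at least $\lambda$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:realize}
The outcome of every system is within $O(1/J)$ of the outcome of some step schedule.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pure}. The vector $c(t)$ takes finitely many values. Choose a step function $\tilde c(t)$ with the same possible values that equals $c(t)$ outside a set of measure $1/J$. Number its pieces $\ell=0,1,\dots$.

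\emph{Breaking ties between classes.} On piece $\ell$, for $1\le h<J$, let $\tau_{h,\ell}=u_r+\frac1{2R}$, where $r$ is the largest type with $\tilde c_r\le h$. For a small $\mu>0$ define
\[
s_j(t)=\mu(2J)^\ell\sum_{h<j}(1,\tau_{h,\ell}).
\]
Since $1/J\le\tau_{h,\ell}\le2$, every jump of $s_j$ in time is nonnegative, and the jumps are nondecreasing in $j$. Also $u_r-\tau_{h,\ell}$ is at least $\frac1{2R}$ if $h<\tilde c_r$, and at most $-\frac1{2R}$ otherwise. Hence
\begin{equation}\label{eq:lead}
\ip{u_r}{s_{\tilde c_r}}\ge\ip{u_r}{s_j}+\frac\mu{2R}\qquad\text{for all }j\ne\tilde c_r .
\end{equation}

\emph{Building arms.} Average the flows over short phases. This interpolates $M_j$ and $U_{j,r}$ linearly, and so preserves (P1) and (P2). Lengthen the sides by $\lambda$, translating the paths so that they still join end to end. Take the phases so short, and $\lambda$ so small, that the flows change by at most $1/J$ in total $L^1$ norm and every $U_{j,r}$ changes by less than $\mu/(4R)$.

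For each trajectory on $\Pi_j$ from Lemma~\ref{lem:trace}, create an arm with label $\beta_j$ whose cumulative vector is the trajectory plus $s_j(t)$. Order the arms by class and then along the path, and put the zero arm first.

\emph{Removing jumps.} These arms satisfy all the constraints of a schedule, except that their cumulative vectors jump at time $0$ and between pieces. Each jump is nonnegative and nondecreasing along the arms, and its size tends to $0$ with $\mu$ and $\lambda$.

At each jump, give every nonzero arm extra allocation equal to $J$ times the largest jump in payment. The jump then satisfies $p\le\beta_1y$. No comparison between nonzero arms changes, and the first arm of class $1$ is always at least as good as the zero arm.

Deliver each jump at a constant rate, at most $1/J$ in each coordinate, over a short interval after its time. Then divide all flows by $1+1/J$. This gives a schedule. For small $\mu$ and $\lambda$, the delivery intervals are disjoint and have total length at most $1/J$.

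\emph{The outcome.} Consider a time outside these intervals at which $\tilde c=c$. Since $c_r\in A_r$, inequality \eqref{eq:lead} shows that value $u_r$ chooses an arm of class $c_r$. By Lemma~\ref{lem:trace}(b), this arm lies on side $r$. By Lemma~\ref{lem:trace}(c), its flow before rescaling lies between the flows of the two adjacent sides. So does the averaged flow of side $r$ itself.

As $r$ varies, these brackets cover each gap between consecutive sides at most twice. So their widths sum to at most $4$. Before averaging, $V_{c_r,r}=Z_r$ for all but $J$ of the types.

It follows that the flow received by value $u_r$ differs from $Z_r$ by $O(1/J)$, on average over $r$ and $t$. Monotonicity extends this to all $v\ge1/J$, at a cost of $2/R$. Both outcomes vanish for $v<1/J$. Finally, Lemma~\ref{lem:stable} lets us pass to a step schedule.
\end{proof}

\subsection{Making the construction effective}

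\begin{proof}[Proof of Theorem~\ref{thm:compress}]
\emph{Compactness.} Identify a system with the curve formed by the integrals of its flows, and give the set $\mathcal S$ of systems the uniform topology. Conditions (P1)--(P3) are equivalent to closed conditions on this curve at dyadic times.

The first half of (P4) is equivalent to the following condition, for all dyadic $s<t$, with maxima over allowed classes and $\max\emptyset=-\infty$:
\[
\max_{j'\ge j}U_{j',r}(s)-\max_{j'<j}U_{j',r}(s)\le2(t-s)\qquad\text{or}\qquad\int_s^t(Z_r-V_{j,r})\ge0 .
\]
Indeed, each $U_{j',r}$ is $1$-Lipschitz, so a larger gap stays positive on $[s,t]$. The converse follows by Lebesgue differentiation. The second half of (P4) is symmetric. These conditions are closed, so $\mathcal S$ is compact by Arzel\`a--Ascoli.

Let $\mathcal S_N$ be the set of values of such curves at multiples of $2^{-N}$, subject only to the conditions involving these times. It is a finite union of rational polytopes, and it contains the restriction of every system.

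\emph{Minimax.} Enumerate the step schedules as $S_1,S_2,\dots$. For a system $\sigma$ with outcome $\Gamma_\sigma$, let
\[
E_\ell(\sigma)=\min_{\ell'\le\ell}\big\|\Gamma_\sigma^{[2^\ell]}-\Gamma_{S_{\ell'}}\big\|\le2 .
\]
This is a Lipschitz function of the curve's values at multiples of $2^{-\ell}$. Since $\Gamma_\sigma^{[2^\ell]}\to\Gamma_\sigma$ in $L^1$, Lemma~\ref{lem:realize} gives $\limsup_\ell E_\ell(\sigma)\le\kappa/J$ for every $\sigma$, where $\kappa$ is an absolute constant.

Some finite convex combination $E$ of the $E_\ell$ is below $(\kappa+1)/J$ everywhere on $\mathcal S$. Otherwise, the Hahn--Banach and Riesz theorems give a probability measure $\nu$ on $\mathcal S$ with $\int E_\ell\,d\nu\ge(\kappa+1)/J$ for all $\ell$. This contradicts Fatou's lemma, applied to $2-E_\ell$. We may take the weights in $E$ to be rational.

For large $N$, we also have $E<(\kappa+1)/J$ on $\mathcal S_N$. Otherwise, interpolate counterexamples linearly and take a uniformly convergent subsequence. Its limit is a counterexample in $\mathcal S$.

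\emph{The algorithm.} The outcome of a step schedule can be computed to any accuracy in $L^1$ by evaluating it on a grid, with the error bounded by Lemma~\ref{lem:stable}. So $\max_{\mathcal S_N}E$ can be computed to any accuracy. Search over $J$, the rational weights, $N$ and the accuracy, until it is certified that
\[
4/J+\max_{\mathcal S_N}E<\eta .
\]
We have shown that this search halts. Let $w_{2^\ell}$ be the weight of $E_\ell$, and let $\N$ contain every schedule that appears in $E$. Averaging over time is a contraction for $\|\cdot\|$, so Lemma~\ref{lem:tosystem} completes the proof.
\end{proof}

\section{The approximation scheme}\label{app:alg}

\subsection{Separating the supply constraint}

For $c\in[0,1]$, with the convention $0\ln0=0$, define
\[
G_i(x_i,c)=\sup_S\big(\E[x_i\mathbf 1_S]+c\ln(1-\D_i(S))\big).
\]
If $0\le x_i\le1$ and $x_i(0)=0$, then $0\le G_i\le q_i$, where $q_i=\Pr[v_i>0]$.

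For nondecreasing $x_i$ the supremum may be taken over upper intervals. The objective is then concave in $\D_i(S)$. So for step functions and histograms, $G_i$ can be approximated in polynomial time. The next lemma is in the spirit of the one-parameter family of Border inequalities in~\cite{CDW}.

\begin{lemma}\label{lem:dual}
If $1/\eta$ is an integer, then
\[
\ov(x)-\eta\le\max_{c\in\{0,\eta,\dots,1\}}\Big[\sum_iG_i(x_i,c)+c-c\ln c-1\Big]\le\ov(x).
\]
\end{lemma}

\begin{proof}
For $z\in[0,1]$ we have $c-c\ln c+c\ln z\le z$. When $c$ is $z$ rounded down to a multiple of $\eta$, the left side is at least $c\ge z-\eta$. Apply this to $z=\prod_i(1-\D_i(S_i))$ and exchange the two maximizations.
\end{proof}

\subsection{Bounded total density}

We first prove Theorem~\ref{thm:main} with the parameter $\lceil C\rceil$. Choose $\eta$ so that $\xi=(C+1)\eta$ is a small constant multiple of $\eps^2$. Compute $\N$ from Theorem~\ref{thm:compress}, and add to it the schedule with zero flows.

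Take a feasible plan with revenue at least $\MB-\eta$. Weight the guarantee of Theorem~\ref{thm:compress} for buyer $i$ by $\|f_i\|_\infty$ and sum. This gives a single $L$ and schedules $S_i\in\N$ with
\[
\sum_i\|f_i\|_\infty\,\big\|\Gamma_i^{[L]}-\Gamma_{S_i}\big\|\le C\eta .
\]
Averaging over time preserves revenue and, by convexity, zero overload. So the plan $(S_i)$ has revenue at least $\MB-\xi$ and average overload at most $\xi$.

Approximate each $\Gamma_S$, $S\in\N$, within $\eta$ by a rational step function that is nondecreasing in $v$ and zero at $v=0$. Use a common grid with $L'$ equal time steps. Let $x_{S,\ell}$ be the approximate allocation in step $\ell$, and $\Rev_i(S)$ the approximate revenue from buyer $i$. Consider the following program, with $z_{i,S}\in\{0,1\}$ and $\theta_\ell\ge0$:
\begin{align*}
\textbf{maximize}\quad&\sum_{i,S}z_{i,S}\Rev_i(S)\\
\textbf{subject to}\quad&\sum_{i,S}z_{i,S}\,G_i(x_{S,\ell},c)\le1-c+c\ln c+\theta_\ell&&\forall\,\ell\le L',\ c\in\{0,\eta,\dots,1\},\\
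&\textstyle\frac1{L'}\sum_\ell\theta_\ell\le2\xi,\\
&\textstyle\sum_Sz_{i,S}=1&&\forall\,i .
\end{align*}
Replace each $G_i$ by a nonnegative rational lower bound within $\eta/n$, and each right-hand constant by a rational upper bound within $\eta$. By Lemma~\ref{lem:dual}, the optimum is at least $\MB-O(\xi)$, and every solution is a plan with average overload $O(\xi)$.

The number $d$ of constraints in the first two lines depends only on $\eta$. Call buyer $i$ \emph{large} if $q_i>\eta/d$. Since $\sum_iq_i\le C$, at most $Cd/\eta$ buyers are large. Enumerate their schedules, and for each choice solve the linear relaxation for the remaining buyers.

In a basic optimal solution, at most $d$ buyers are fractional. Give them the zero schedule. This preserves the constraints, as $G_i\ge0$, and loses at most $d\cdot\eta/d=\eta$ of revenue.

The best plan found has revenue at least $\MB-O(\xi)$ and average overload $O(\xi)$. By Lemma~\ref{lem:slow}(c), its revenue is within $O(\sqrt\xi)$ of $\MB$. Lemma~\ref{lem:implement} turns it into the required strategy. The list $\N$ and the enumeration depend only on $\lceil C\rceil$ and $\eps$, and everything else takes polynomial time.

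\subsection{Arbitrary histograms}

With many buyers $C$ can be large, but then low values can be ignored.

\begin{lemma}\label{lem:cutoff}
Given histograms $\D=(\D_i)_i$ with $m$ bins and an integer $1/\delta$, we can compute in polynomial time histograms $\D'$ with total density $C'\le(m/\delta)(\delta^{-2}+1)$ such that
\[
\MB(\D')\ge\MB(\D)-O(\sqrt\delta).
\]
By raising labels, any plan for $\D'$ becomes a plan for $\D$ with the same revenue and overload.
\end{lemma}

\begin{proof}
Split each bin into $1/\delta$ equal parts. List all pairs of a buyer and a bin, from the highest bin to the lowest. Keep pairs until their total probability $\Lambda$ first reaches $\delta^{-2}$, so that $\Lambda\le\delta^{-2}+1$. If it never does, take $\D'=\D$.

Let $\underline v$ be the left end of the last bin kept. Buyer $i$ keeps exactly the values above some $\underline v_i\in[\underline v,\underline v+\delta]$. Form $\D_i'$ by moving his other values to $0$. The bound on $C'$ follows.

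Raising all of buyer $i$'s nonzero labels to at least $\underline v_i$ leaves the choices of kept values unchanged, and sends the other values to arm $0$. This proves the last claim.

Now take a feasible plan for $\D$ and raise its labels in this way. Let $\alpha(t)\le1$ be the total expected allocation that went to discarded values at time $t$. The revenue lost at that time is at most $(\underline v+\delta)\alpha(t)$. If $\underline v=0$ we are done.

Otherwise, give each buyer a new lowest nonzero arm, with label $\underline v_i$ and zero flow. Then add $(1,\underline v)\,\alpha(t)/\Lambda$ to the flow of every nonzero arm. Kept values make the same choices as before, with the new arm in place of arm $0$. The seller recovers revenue $\underline v\,\alpha(t)$.

To bound the overload, consider sets of kept values with total probability $q$. If $q\le\delta\Lambda$, the added allocation on them is at most $\delta$. Otherwise, by \eqref{eq:q}, some buyer's value lies in his set with probability at least $1-e^{-1/\delta}\ge1-\delta$, while the total allocation is still at most $1$. So the overload is at most $\delta$.

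Divide the flows by $1+\delta^2$ to keep them in $[0,1]^2$, and apply Lemma~\ref{lem:slow}(c).
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, apply Lemma~\ref{lem:cutoff} with $\delta=\Theta(\eps^2)$. Then $C'$ is bounded in terms of $m$ and $\eps$. Compute a plan for $\D'$ as above, raise its labels, and implement it under $\D$ by Lemma~\ref{lem:implement}. \qed

\section{Declining reserves}\label{app:lp}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
\emph{Upper bound.} We follow the single-buyer argument of \cite{BMSW}. Given a feasible plan, let $X_i(v)=\int_0^1x_i(v,t)\,dt$. Then $X_i$ is nondecreasing and $\sum_i\E X_i\le1$. By \eqref{eq:env}, value $v$ pays $vX_i(v)-U_i(v,1)$ in total.

For $v'\le v$, the highest arm with label at most $v'$ always has allocation at least $x_i(v',t)$, at a price of at most $v'$ per unit. Hence $U_i(v,1)\ge(v-v')X_i(v')$, and $\Rev\le\LP$.

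\emph{Lower bound.} Take a solution of the program, and replace $X_i(v)$ by its value at $v$ rounded down to a multiple of $\delta$. This preserves the constraint and loses at most $C\delta$. The best such step solution is found, up to a further error $\delta$, by a linear program of size $\mathrm{poly}(n,1/\delta)$.

Offer the multiples of $\delta$ as labels. At time $t$, give label $b$ the flow $(1,b)$ if $X_i(b)>1-t$, and zero flow otherwise. This is a pay-your-bid schedule with a declining reserve.

Arms below the reserve have cumulative utility zero, and allowed arms at or above it have nonnegative cumulative utility. So $x_i(v,t)=\mathbf 1[X_i(v)>1-t]$, which integrates to $X_i(v)$. The final utility is $\max_{b\le v}(v-b)X_i(b)$. By \eqref{eq:env}, the plan's revenue is at least the objective value of $X$.

Let $q(t)=\sum_i\Pr[X_i(v_i)>1-t]$. By \eqref{eq:q}, the allocations $x(\cdot,t)/(1+q(t))$ have zero overload. Since $\int_0^1q=\sum_i\E X_i\le1$, Lemma~\ref{lem:slow}(b) gives a feasible plan with at least half the revenue. Slowing down preserves the pay-your-bid form and the declining reserves. For histograms $C\le nm$, so $\delta=\eps/(C+1)$ gives polynomial time.
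\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Choose $\underline v$ with $\sum_i\Pr[v_i>\underline v]=1$, or $\underline v=0$ if there is none. Values at most $\underline v$ contribute at most $\underline v$ to $\LP$. Posting the price $\underline v$ earns at least $(1-1/e)\underline v$, so this part is $O(\Mye)$.

For one buyer with values in $[1/H,1]$, the program's value is $O(\log\log H)$ times the best posted-price revenue~\cite[Appendix C.2]{BMSW}. Apply this to $\D_i$ conditioned on $v_i>\underline v$. The remaining values then contribute at most
\[
O(\log\log H)\sum_i\varrho_i\Pr[v_i>\varrho_i]
\]
for some prices $\varrho_i\ge\underline v$. These probabilities sum to at most $1$. So offering the prices in decreasing order earns at least a $1-1/e$ fraction of the sum~\cite{CHMS,Yan}, and the sum is $O(\Mye)$. Theorem~\ref{thm:lp} completes the proof.
\end{proof}

\end{document}
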